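\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ba}{\mathbf{a}}\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}\newcommand{\bk}{\mathbf{k}}
\newcommand{\bK}{\mathbf{K}}\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}\newcommand{\bzero}{\mathbf{0}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bkappa}{\boldsymbol{\kappa}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
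\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short derivation of the classical limit\\ and the first variation of the fractional length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
\noindent Seguin's fractional length of a curve in $\Real^n$ is a weighted measure of the set of $(n-1)$-dimensional discs that meet the curve an odd number of times. Here short proofs are given, under the original hypotheses, of the two theorems on which this notion rests: after rescaling it tends to a multiple of the classical length, and its critical curves are those whose nonlocal curvature vanishes. The first variation is found by fixing a disc, recording the finitely many times at which a moving curve crosses its boundary, and adding up the changes of parity with the area formula. Neither sets of finite perimeter nor a transport theorem are needed.
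\end{abstract}

\section{Introduction}

\subsection{Background}

For $0<\sigma<1$, the fractional perimeter of a bounded set $E\subseteq\Real^n$ is a multiple of
\[
\int_E\int_{E^c}|x-y|^{-n-\sigma}\,dxdy.
\]
Caffarelli, Roquejoffre, and Savin \cite{CRS} studied the minimizers of a localized form of this functional. When multiplied by $1-\sigma$ it recovers the perimeter of a smooth set as $\sigma\uparrow1$ \cite{CV}, and its first variation is the nonlocal mean curvature \cite{AV}. Paroni, Podio-Guidugli, and Seguin \cite{PPS} extended these ideas to hypersurfaces with boundary by integrating over the segments that cross the surface an odd number of times.

Seguin \cite{S} reached curves in $\Real^n$ by replacing segments with discs. Let $D(p,\bb,r)$ be the open $(n-1)$-dimensional disc with center $p$, unit normal $\bb$, and radius $r$. The $\sigma$-length of a curve $\cC$ relative to a bounded, open set $\Omega\supseteq\bar\cC$ is
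\begin{equation}\label{defLen}
\Len_\sigma(\cC,\Omega):=\int r^{1-n-\sigma}\,d\cH^{2n}(p,\bb,r),
\end{equation}
where the integral is over the discs that meet $\cC$ an odd number of times and whose boundary meets $\Omega$. Two theorems are proved in \cite{S}; we always refer to the corrected version of that paper. The first states that $(1-\sigma)\Len_\sigma(\cC,\Omega)$ tends to an explicit multiple of the length of a $C^1$ curve. The second states that a $C^{1,\alpha}$ curve, $\alpha>\sigma$, is critical for $\Len_\sigma$ exactly when the nonlocal curvature vector
\begin{equation}\label{defkappa}
\bkappa_\sigma(z):=\lim_{\ve\downarrow0}\Big(\int_{\cA^+_{\rm e}(z,\ve)}-\int_{\cA^+_{\rm o}(z,\ve)}\Big)\frac{(\bb\wedge\ba)\bt(z)}{r^{1+\sigma}}\,d\cH^{2n-2}(\ba,\bb,r)
\end{equation}
vanishes at every $z\in\cC$. Here $\bt$ is the unit tangent and $(\bb\wedge\ba)\bt:=(\ba\cdot\bt)\bb-(\bb\cdot\bt)\ba$. The sets $\cA^+_{\rm e}(z,\ve)$ and $\cA^+_{\rm o}(z,\ve)$ consist of the triples $(\ba,\bb,r)$, with $\ba,\bb$ orthonormal, $\bb\cdot\bt(z)>0$, and $r>\ve$, for which $D(z+r\ba,\bb,r)$ meets $\cC$ an even and an odd number of times, respectively. Mihaila and Seguin have extended both the limit \cite{MS1} and the first variation \cite{MS2} to submanifolds of any dimension. Only curves are considered here.

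\subsection{Simplification and motivation}

Most of the work in \cite{S} goes into the second theorem. The odd discs are shown to form a set of locally finite perimeter in a $2n$-dimensional manifold, and its essential boundary and exterior normal are identified. A transport theorem, which relies on \cite{ST} and on the theory of divergence-measure fields, is then applied to a truncation of \eqref{defLen}. The computation in \cite{MS2} also uses a classification of exceptional discs and a transport theorem.

The proof below looks at one disc at a time. As the curve moves, the parity of its intersection with a fixed disc changes only when the curve crosses the boundary of the disc. For almost every disc this happens finitely often, and the sign of each change can be read off from the velocity of the crossing point. The total change is therefore a sum over the preimages of a map, which is precisely what the area formula integrates. Since the normal and radius of the disc stay fixed, the Jacobian is a $2\times2$ determinant. Small discs are controlled by Rolle's theorem. For the first theorem, dividing by the number of intersections reduces the limit to dominated convergence.

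Several ingredients are borrowed. Describing a disc by means of a point of the curve, and observing that small discs cancel by symmetry unless they are nearly tangent, are ideas from \cite{S}. The use of the fact that a transversal intersection is isolated to compute the limit goes back to \cite{PPS}. Counting intersections with the area formula is the classical argument behind Crofton's formula \cite{Sa}; related averages over circles linked with a space curve were studied by O'Hara and Solanes \cite{OS}. Lemmas~\ref{lemgeneric} and \ref{lemparity} are instances of generic transversality and of the homotopy invariance of intersection numbers modulo two \cite{GP}, and are proved directly. No result from \cite{S,MS1,MS2,PPS} is assumed.

Section~\ref{sectdiscs} contains the formula for the change of parity. The limit theorem is proved in Section~\ref{sectFL} and the first variation is computed in Section~\ref{sectVar}. The Appendix states the area formula and records the Jacobians that are used.

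\section{Sets of discs}\label{sectdiscs}

Throughout, $n\ge2$ and $\bar\cC$ is a compact, embedded $C^1$ curve in $\Real^n$, which need not be connected. Its set of endpoints is $\partial\cC$, we put $\cC:=\bar\cC\setminus\partial\cC$, and $\bt$ is a continuous unit tangent. The set $\Omega\supseteq\bar\cC$ is open and bounded.

Let $\cU_n$ be the unit sphere of $\Real^n$ and $\cU^2_\perp$ the set of orthonormal pairs $(\ba,\bb)$. For $\bb\in\cU_n$, let $\cB(\bb)$ and $\cU(\bb)$ be the open unit ball and the unit sphere of $\bb^\perp$. Thus
\[
D(p,\bb,r)=p+r\cB(\bb)\qquad\text{and}\qquad \partial D(p,\bb,r):=p+r\,\cU(\bb).
\]
We call $\partial D(p,\bb,r)$ the \emph{rim} of the disc. Integrals over manifolds are taken with respect to the Hausdorff measure of the appropriate dimension. In particular, on the set of discs $\cD:=\Real^n\times\cU_n\times(0,\infty)$ we have $d\cH^{2n}=dp\,d\bb\,dr$. Put
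\[
N(p,\bb,r):=\cH^0(D(p,\bb,r)\cap\cC).
\]
Let $\odd(m)$ be $1$ if $m$ is an odd integer and $0$ otherwise, and agree that $(-1)^\infty=0$. The function $N$ is Borel, since $\{N\ge m\}$ is the projection of a $\sigma$-compact set formed from $m$-tuples of distinct points. The exceptional sets below are Borel for the same reason.

A hyperplane is called \emph{transversal} to $\cC$ if it contains no endpoint and is nowhere tangent to $\cC$. Its intersection with $\bar\cC$ is then compact and discrete, hence finite. A triple $(\ba,\bb,r)\in\cU^2_\perp\times(0,\infty)$ is called \emph{regular at} $z\in\cC$ if $z+\bb^\perp$ is transversal to $\cC$ and $z$ is the only point of $\cC$ on the rim of $D(z+r\ba,\bb,r)$.

\begin{lemma}\label{lemgeneric}
\leavevmode
\begin{enumerate}
\item Almost every disc lies in a hyperplane transversal to $\cC$ and has a rim that misses $\bar\cC$.
\item For every $z\in\cC$, almost every triple is regular at $z$.
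\end{enumerate}
\end{lemma}

\begin{proof}
Item 1) Fix $\bb$ and $r$. The hyperplane $p+\bb^\perp$ is transversal unless $\bb\cdot p$ is a critical value or an endpoint value of $z\mapsto\bb\cdot z$, and these values form a null set. The rim misses $\bar\cC$ unless $p$ lies in the image of the $(n-1)$-dimensional set $\bar\cC\times\cU(\bb)$ under $(z,\ba)\mapsto z+r\ba$, which is also null.

Item 2) Transversality of $z+\bb^\perp$ is unaffected by scaling $\bb$, so we may let $\bb$ range over $\Real^n$. Almost no $\bb$ is orthogonal to $\bt(z)$ or to $q-z$ for an endpoint $q$. Suppose that $\bb\cdot(y-z)=\bb\cdot\bt(y)=0$ for some $y\in\cC$ with $y_k\ne z_k$. Then $b_k$ is a critical value of
\[
x\mapsto-\sum_{j\ne k}b_j\frac{x_j-z_j}{x_k-z_k},\qquad x\in\cC,\ x_k\neq z_k.
\]
With the other coordinates of $\bb$ fixed, this confines $b_k$ to a null set. By Fubini's theorem, $z+\bb^\perp$ is transversal for almost every $\bb$. Each of its finitely many other intersections $y$ with $\cC$ lies on the rim only if $|y-z|^2=2r\,\ba\cdot(y-z)$. For given $(\ba,\bb)$, this excludes finitely many $r$.
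\end{proof}

We now let the curve move. Take $\bw\in C^1(\bar\cC,\Real^n)$ vanishing on $\partial\cC$, write $\bw'$ for its derivative with respect to arc length, and set
\[
\gamma_s(z):=z+s\bw(z),\qquad \btau_s(z):=\bt(z)+s\bw'(z),\qquad \cC_s:=\gamma_s(\cC).
\]
Since $\bar\cC$ is compact, embedded, and $C^1$, any two of its points that are sufficiently close are joined by an arc at most twice as long as their distance. Hence $\bw$ is Lipschitz, and for $s$ in a small open interval $\cI$ about zero we have $\bar\cC_s\subseteq\Omega$,
\begin{equation}\label{bilip}
|\gamma_s(y)-\gamma_s(z)|\ge\tfrac12|y-z|,\qquad\text{and}\qquad \tfrac12\le|\btau_s|\le\tfrac32.
\end{equation}
Each $\cC_s$ is thus a curve of the same kind as $\cC$, with the same endpoints. Let $N_s$ be the function $N$ for $\cC_s$. For $(s,z,\ba,\bb)\in\cI\times\cC\times\cU^2_\perp$, with $\bw$ and $\btau_s$ evaluated at $z$, define
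\begin{equation}\label{defJ}
J:=(\ba\cdot\bw)(\bb\cdot\btau_s)-(\bb\cdot\bw)(\ba\cdot\btau_s)=-\bw\cdot(\bb\wedge\ba)\btau_s.
\end{equation}
The next two lemmas describe what happens at a crossing of the rim and between crossings.

\begin{lemma}\label{lemlocal}
Let $(\ba,\bb,r)$ be regular at the point $\gamma_s(z)$ of $\cC_s$. Put $p:=\gamma_s(z)+r\ba$ and $m:=N_s(p,\bb,r)$.
\begin{enumerate}
\item For $(s',z')$ near $(s,z)$, we have $N_{s'}(\gamma_{s'}(z')+r\ba,\bb,r)=m$.
\item For $s'$ near $s$, the hyperplane $p+\bb^\perp$ is transversal to $\cC_{s'}$. If $J\ne0$, then as $s'$ increases through $s$ the function $\odd(N_{s'}(p,\bb,r))$ jumps by $(-1)^m\sgn(\bb\cdot\btau_s)\sgn J$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness and the implicit function theorem, for $(s',p')$ near $(s,p)$ the hyperplane $p'+\bb^\perp$ is transversal to $\cC_{s'}$, and the finitely many intersections are $C^1$ functions of $(s',p')$. One of them, call it $y$, starts at $\gamma_s(z)$. The others start off the rim, so they neither enter nor leave the disc. Therefore
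\[
N_{s'}(p',\bb,r)=\begin{cases}m+1&\text{if }|y-p'|<r,\\ m&\text{otherwise.}\end{cases}
\]
If $p'=\gamma_{s'}(z')+r\ba$, then $y=\gamma_{s'}(z')$ is on the rim, which proves Item 1.

Now keep $p'=p$. At $s'=s$ the velocity $\bv$ of $y$ differs from $\bw$ by a multiple of $\btau_s$ and is orthogonal to $\bb$, so
\[
\bv=\bw-\frac{\bb\cdot\bw}{\bb\cdot\btau_s}\btau_s.
\]
At that moment $y-p=-r\ba$, and so $|y-p|$ has derivative $-\ba\cdot\bv=-J/(\bb\cdot\btau_s)$. Thus $y$ enters the disc if $J/(\bb\cdot\btau_s)$ is positive and leaves it if this number is negative. Since $\odd(m+1)-\odd(m)=(-1)^m$, Item 2 follows.
\end{proof}

\begin{lemma}\label{lemparity}
Suppose that $p+\bb^\perp$ is transversal to $\cC_{s_1}$ and $\cC_{s_2}$, and that $\partial D(p,\bb,r)$ misses $\bar\cC_s$ for $s_1\le s\le s_2$. Then $N_{s_1}(p,\bb,r)$ and $N_{s_2}(p,\bb,r)$ have the same parity.
\end{lemma}

\begin{proof}
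The complex number
\[
\zeta_s(z):=|\gamma_s(z)-p|^2-r^2+i\,\bb\cdot(\gamma_s(z)-p)
\]
is zero exactly when $\gamma_s(z)$ is on the rim, and is real and negative exactly when $\gamma_s(z)$ is in the disc. On each component of $\bar\cC$, the paths $\zeta_s$ form a homotopy in $\mathbb{C}\setminus\{0\}$, either of loops or of paths with fixed, nonreal endpoints. The total change of argument along $\zeta_s$ is therefore independent of $s$.

At $s=s_1$ and $s=s_2$ the path meets the negative real axis transversally. The change of argument is then the difference of the principal arguments at the endpoints (zero for a loop), plus a term $\pm2\pi$ for each crossing of that axis. Hence the two numbers of crossings have the same parity. Now sum over the components.
\end{proof}

\begin{proposition}\label{propjump}
Let $t\in\cI$ be positive. For almost every $(p,\bb,r)\in\cD$,
\begin{equation}\label{jump}
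\odd(N_t(p,\bb,r))-\odd(N_0(p,\bb,r))=\sum(-1)^{N_s(p,\bb,r)}\sgn(\bb\cdot\btau_s(z))\sgn J,
\end{equation}
where the sum is over the $(s,z,\ba)\in(0,t)\times\cC\times\cU(\bb)$ with $\gamma_s(z)+r\ba=p$.
\end{proposition}

\begin{proof}
The $C^1$ map
\[
\Psi:\cI\times\cC\times\cU^2_\perp\times(0,\infty)\to\cD,\qquad \Psi(s,z,\ba,\bb,r):=(\gamma_s(z)+r\ba,\bb,r),
\]
acts between manifolds of dimension $2n$ and preserves $(\bb,r)$. By Lemma~\ref{lemJac}, its critical set is $\{J=0\}$. Let $Z$ consist of the critical points, the points with $s\in\{0,t\}$, and the points at which $(\ba,\bb,r)$ is not regular at $\gamma_s(z)\in\cC_s$. The last two sets are null, by Lemma~\ref{lemgeneric} and Fubini's theorem, so $\Psi(Z)$ is null. It thus suffices to consider a disc outside $\Psi(Z)$ whose hyperplane is transversal to $\cC_0$ and $\cC_t$.

The solutions of $\gamma_s(z)+r\ba=p$ with $0\le s\le t$ form a compact set, because the hyperplane contains no endpoint. They are isolated, because $J\ne0$ at each of them. Hence they are finite in number. None has $s\in\{0,t\}$, and by regularity no two have the same $s$. These are the only times at which $\bar\cC_s$ touches the rim. Lemma~\ref{lemlocal} gives the jump of the parity at each of them, and Lemma~\ref{lemparity} shows that there is no net change over the intervals in between. Adding the jumps gives \eqref{jump}.
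\end{proof}

\section{Fractional length}\label{sectFL}

In this section only $C^1$ regularity is assumed. Let $\chi(p,\bb,r)$ be $1$ if the rim of $D(p,\bb,r)$ meets $\Omega$ and $0$ otherwise. Then \eqref{defLen} reads
\begin{equation}\label{Len2}
\Len_\sigma(\cC,\Omega)=\int_0^\infty r^{1-n-\sigma}\int_{\cU_n}\int_{\Real^n}\chi\,\odd(N)\,dp\,d\bb\,dr.
\end{equation}
The definition in \cite{S} leaves out the discs that are tangent to the curve, contain an endpoint, or have a rim that touches the curve. By Lemma~\ref{lemgeneric} this does not affect the integral.

Let $\alpha_{n-1}$ be the volume of the unit ball in $\Real^{n-1}$. The following is \cite[Theorem 3.2]{S}.

\begin{theorem}\label{thmlim}
The $\sigma$-length is finite for $0<\sigma<1$, and
\[
\lim_{\sigma\uparrow1}(1-\sigma)\Len_\sigma(\cC,\Omega)=2\alpha_{n-1}^2\cH^1(\cC)=\frac{4\pi^{n-1}}{\Gamma(\frac{n+1}2)\Gamma(\frac{n-1}2)(n-1)}\cH^1(\bar\cC).
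\]
\end{theorem}

\begin{proof}
Put $g:=\chi/N$ where $N$ is odd and $g:=0$ elsewhere, so that $0\le g\le1$. For fixed $\bb$ and $r$, the map $(z,\by)\mapsto z+r\by$ on $\cC\times\cB(\bb)$ takes the value $p$ exactly $N(p,\bb,r)$ times. The area formula and Lemma~\ref{lemJac} turn \eqref{Len2} into
\[
\Len_\sigma(\cC,\Omega)=\int_0^\infty r^{-\sigma}F(r)\,dr,\qquad
F(r):=\int_{\cU_n}\int_\cC\int_{\cB(\bb)}g(z+r\by,\bb,r)\,|\bb\cdot\bt(z)|\,d\by\,dz\,d\bb.
\]
Projecting each hemisphere onto $\bt^\perp$ shows that $\int_{\cU_n}|\bb\cdot\bt|\,d\bb=2\alpha_{n-1}$. Hence, if $g$ is replaced by $1$, the integral defining $F$ equals $\Lambda:=2\alpha_{n-1}^2\cH^1(\cC)$.

If $\bb\cdot\bt(z)\ne0$, then $z$ is an isolated point of $\cC\cap(z+\bb^\perp)$. For small $r$ the disc $D(z+r\by,\bb,r)$ then meets $\cC$ only at $z$ and has its rim in $\Omega$, so $g=1$. By dominated convergence, $F(r)\to\Lambda$ as $r\downarrow0$.

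The rim of this disc is at distance $r(1-|\by|)$ from $z\in\Omega$. If $d$ is the diameter of $\Omega$, it follows that $g=0$ unless $|\by|\ge1-d/r$. Such $\by$ fill at most the fraction $(n-1)d/r$ of $\cB(\bb)$, and so
\[
0\le F(r)\le\Lambda\min\{1,(n-1)d/r\}.
\]
This shows that the $\sigma$-length is finite and that $(1-\sigma)\int_1^\infty r^{-\sigma}F(r)\,dr\to0$ as $\sigma\uparrow1$. By bounded convergence,
\[
(1-\sigma)\int_0^1r^{-\sigma}F(r)\,dr=\int_0^1F\big(u^{1/(1-\sigma)}\big)\,du\longrightarrow\Lambda.
\]
The second form of the constant follows from $\alpha_{n-1}=\pi^{(n-1)/2}/\Gamma(\frac{n+1}2)$ and $\Gamma(\frac{n+1}2)=\frac{n-1}2\Gamma(\frac{n-1}2)$.
\end{proof}

\section{Variation of $\Len_\sigma$ and nonlocal curvature}\label{sectVar}

Now let $\cC$ be locally $C^{1,\alpha}$, where $\sigma<\alpha\le1$. A field $\bw\in C^1(\bar\cC,\Real^n)$ is called \emph{admissible} if it vanishes on $\partial\cC$ and both $\bt$ and $\bw'$ are $\alpha$-H\"older on a neighborhood of $\supp\bw$ in $\bar\cC$. The variations in \cite{S} are generated by smooth fields on $\Real^n$ whose support misses $\partial\cC$, and these are admissible. If the curve is $C^{1,\alpha}$ up to its endpoints, so is every $C^{1,\alpha}$ field that vanishes there.

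For an admissible $\bw$, define
\begin{align*}
\bk_s(z,r)&:=\int_{\cU_n}\int_{\cU(\bb)}(-1)^{N_s(\gamma_s(z)+r\ba,\bb,r)}\sgn(\bb\cdot\btau_s(z))\,(\bb\wedge\ba)\btau_s(z)\,d\ba\,d\bb,\\
\bK_s(z)&:=\int_0^\infty r^{-1-\sigma}\bk_s(z,r)\,dr.
\end{align*}

\begin{lemma}\label{lemK}
There is a constant $M$ such that
\begin{equation}\label{kbound}
|\bk_s(z,r)|\le M\min\{1,r^\alpha\}\qquad\text{for all } s\in\cI,\ z\in\cC\cap\supp\bw,\ r>0.
\end{equation}
On $\cI\times(\cC\cap\supp\bw)$ the function $\bK_s(z)$ is bounded and continuous. At these $z$ the limit \eqref{defkappa} exists, and $\bK_0(z)=\sqrt2\,\bkappa_\sigma(z)$.
\end{lemma}

\begin{proof}
The integrand of $\bk_s$ is bounded, so \eqref{kbound} need only be proved for small $r$. Suppose that $D(\gamma_s(z)+r\ba,\bb,r)$ contains a point $\gamma_s(y)$. Then $y\ne z$, and $|y-z|<4r$ by \eqref{bilip}. For $r$ below a threshold independent of $s$ and $z$, the points $y$ and $z$ are joined by an arc of length at most $8r$ on which $\btau_s$ is $\alpha$-H\"older with a uniform constant. The function $\bb\cdot\gamma_s$ has the same value at both ends of this arc. By Rolle's theorem its derivative $\bb\cdot\btau_s$ vanishes somewhere on the arc, and so, for a constant $M_1$,
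\begin{equation}\label{band}
|\bb\cdot\btau_s(z)|\le M_1r^\alpha.
\end{equation}
If $\bb$ violates \eqref{band}, then $N_s=0$ for every $\ba$, and the inner integral vanishes because $(\bb\wedge\ba)\btau_s$ is odd in $\ba$. Since $|\btau_s|\ge\frac12$, the vectors $\bb$ that satisfy \eqref{band} form a band whose measure is at most a constant times $r^\alpha$. This proves \eqref{kbound}.

As $\alpha>\sigma$, it follows that $\bK_s(z)$ is bounded and is the uniform limit, as $\ve\downarrow0$, of $\int_\ve^\infty r^{-1-\sigma}\bk_s(z,r)\,dr$. This truncation is continuous at each $(s,z)$ by dominated convergence. Indeed, the integrand of $\bk_s$ is continuous at $(s,z)$ for every triple that is regular at $\gamma_s(z)$, by Item 1 of Lemma~\ref{lemlocal}, and almost every triple is regular. Thus $\bK$ is continuous.

Finally, the integrand of $\bk_0$ is even in $\bb$, so we may integrate over $\bb\cdot\bt(z)>0$ and double the result. Since $d\cH^{2n-3}=\sqrt2\,d\ba\,d\bb$ on $\cU^2_\perp$, the truncation at $s=0$ is $\sqrt2$ times the expression under the limit in \eqref{defkappa}.
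\end{proof}

The last assertion of the next theorem is \cite[Theorem 4.1]{S}.

\begin{theorem}\label{thmvar}
Let $\cC$ be locally $C^{1,\alpha}$ with $\alpha>\sigma$. Then $\bkappa_\sigma$ is defined and continuous on $\cC$, and for every admissible $\bw$,
\begin{equation}\label{firstvar}
\frac{d}{ds}\Big|_{s=0}\Len_\sigma(\cC_s,\Omega)=-\sqrt2\int_\cC\bw\cdot\bkappa_\sigma\,dz.
\end{equation}
The first variation with fixed endpoints vanishes if and only if $\bkappa_\sigma(z)=\bzero$ for every $z\in\cC$.
\end{theorem}

\begin{proof}
Each point of $\cC$ has an admissible field that is nonzero there, so the first assertion follows from Lemma~\ref{lemK}.

Let $t\in\cI$ be positive and multiply \eqref{jump} by $\chi$. The right-hand side is unchanged, since the sum is empty unless the rim meets some $\cC_s\subseteq\Omega$. Integrate over $p$ using the area formula for the map $(s,z,\ba)\mapsto\gamma_s(z)+r\ba$, whose Jacobian is $r^{n-2}|J|$, and then integrate over $\bb$. Because $|J|\sgn J=-\bw\cdot(\bb\wedge\ba)\btau_s$, the result is that, for almost every $r$,
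\[
\int_{\cU_n}\int_{\Real^n}\chi\,[\odd(N_t)-\odd(N_0)]\,dp\,d\bb=-r^{n-2}\int_0^t\int_\cC\bw(z)\cdot\bk_s(z,r)\,dz\,ds.
\]
Multiply by $r^{1-n-\sigma}$ and integrate over $r$. Both $\sigma$-lengths are finite by Theorem~\ref{thmlim}, and \eqref{kbound} justifies Fubini's theorem on the right. Hence
\[
\Len_\sigma(\cC_t,\Omega)-\Len_\sigma(\cC,\Omega)=-\int_0^t\int_\cC\bw\cdot\bK_s\,dz\,ds.
\]
By Lemma~\ref{lemK} the inner integral is continuous in $s$ and equals $\sqrt2\int_\cC\bw\cdot\bkappa_\sigma\,dz$ at $s=0$. This gives \eqref{firstvar} for the derivative from the right. Replacing $\bw$ with $-\bw$ gives it from the left.

If $\bkappa_\sigma$ vanishes identically, then so does \eqref{firstvar}. If $\bkappa_\sigma(z_0)\ne\bzero$, take $\bw=\varphi\,\bkappa_\sigma(z_0)$, where $\varphi\ge0$ is smooth, positive at $z_0$, and supported in a small ball about $z_0$. By continuity, \eqref{firstvar} is then negative.
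\end{proof}

The proof of Lemma~\ref{lemK} also removes the principal value from \eqref{defkappa}. Write $(-1)^N=1-2\odd(N)$ and note that the first term integrates to zero in $\ba$. Thus
\[
\bkappa_\sigma(z)=-2\int_{\cA^+_{\rm o}(z,0)}\frac{(\bb\wedge\ba)\bt(z)}{r^{1+\sigma}}\,d\cH^{2n-2}(\ba,\bb,r),
\]
and this integral converges absolutely because small odd discs satisfy \eqref{band}.

\section{Appendix: changes of variables}

We use the area formula in the following form \cite[Section 3.2]{F}. Let $G$ be a $C^1$ map from a $d$-dimensional $C^1$ submanifold $X$ of a Euclidean space into $\Real^d$, with Jacobian $J_G$. If $f$ is a Borel function on $X$ such that $f\ge0$ or $fJ_G$ is integrable, then
\[
\int_{\Real^d}\sum_{x\in G^{-1}(p)}f(x)\,dp=\int_XfJ_G\,d\cH^d.
\]
In particular, a $C^1$ map between manifolds of equal dimension sends null sets, and also its set of critical points, to null sets.

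\begin{lemma}\label{lemJac}
Fix $\bb\in\cU_n$ and $r>0$.
\begin{enumerate}
\item The map $(z,\by)\mapsto z+r\by$ on $\cC\times\cB(\bb)$ has Jacobian $r^{n-1}|\bb\cdot\bt(z)|$.
\item The map $(s,z,\ba)\mapsto\gamma_s(z)+r\ba$ on $\cI\times\cC\times\cU(\bb)$ has Jacobian $r^{n-2}|J|$.
\end{enumerate}
Moreover, $d\cH^{2n-3}=\sqrt2\,d\ba\,d\bb$ on $\cU^2_\perp$, where $\ba$ ranges over $\cU(\bb)$ and $\bb$ over $\cU_n$.
\end{lemma}

\begin{proof}
For the first map, the derivatives in $\by$ are $r$ times an orthonormal basis of $\bb^\perp$. Only the $\bb$-component of the remaining derivative $\bt$ contributes to the determinant.

For the second map, the derivatives in $\ba$ are $r$ times an orthonormal basis $\be_1,\dots,\be_{n-2}$ of $\{\ba,\bb\}^\perp$. Only the $\ba$- and $\bb$-components of the remaining derivatives $\bw$ and $\btau_s$ contribute, and their determinant is \eqref{defJ}.

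Finally, as noted in \cite{S}, the vectors $(\be_j,\bzero)$, $(\bzero,\be_j)$, and $(\bb,-\ba)/\sqrt2$ form an orthonormal basis of the tangent space to $\cU^2_\perp$. The projection $(\ba,\bb)\mapsto\bb$ therefore has Jacobian $1/\sqrt2$, and the coarea formula gives the last claim.
\end{proof}

\end{document}
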